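\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\IC}{IC}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\lra}{\longrightarrow}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\title[Hodge modules and determinantal local cohomology]{A short proof of Perlman's theorem on local cohomology with determinantal support}
\author{Claude}
\date{Autonomous unpublished manuscript}

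\begin{document}

\begin{abstract}
We give a short geometric proof of Perlman's description of the mixed Hodge modules that arise as local cohomology with support in generic determinantal varieties. The proof is a single induction on rank, driven by the fact that a cylinder fits between two consecutive determinantal varieties. It uses no representation theory and no earlier calculation of these modules. The composition factor formulas of Raicu--Weyman and L\H{o}rincz--Raicu come out of the same induction.
\end{abstract}

\maketitle

\section{Introduction}

By Saito's theory \cite{Sai90}, the local cohomology of a smooth complex variety along a closed subvariety consists of mixed Hodge modules. Generic determinantal varieties are among the few families for which these modules are known completely. The purpose of this article is to show that they can be found directly from the rank stratification.

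Let $\X=\C^{m\times n}$ with $m\geq n\geq 1$, and let $\Z_p\subseteq \X$ be the locus of matrices of rank at most $p$. We write $\IC_p$ for the intersection cohomology Hodge module of $\Z_p$, and $D_p$ for the underlying $\D$-module. In particular, $\IC_n$ is the trivial Hodge module $\cO^H_{\X}$.

\begin{theorem}[{\cite[Theorem 1.1]{Per24}}]\label{intro}
Let $0\leq q<n$. Each composition factor of $H^j_{\Z_q}(\cO^H_{\X})$ is a Tate twist of $\IC_r$ for some $r\leq q$, and its weight is $mn+q-r+j$.
\end{theorem}

This is a special case of the main theorem of \cite{Per24}, stated below as Theorem \ref{main}, which determines the direct summands of $H^j_{\Z_q}(\IC_p)$ for all $q<p$. We prove the full statement. Its consequences for the Hodge filtration are worked out in \cite[Section 4]{Per24}.

The original proof combines inductions on $n$ and on $q$ with a Grothendieck spectral sequence. It takes as input the composition factors of $H^j_{\Z_q}(D_p)$ \cite{RW14,RW16,LR20}, the $\D$-module structure of these modules \cite[Theorem 1.6]{LR20}, and the weight filtration on the localization at the determinant \cite{PR21}. These inputs rest on the Borel--Weil--Bott theorem and the structure theory of equivariant $\D$-modules. Perlman later calculated the composition factors and weights of the local cohomology of the structure sheaf along Schubert varieties \cite{Per24b,Per26}. This gives further proofs of Theorem \ref{intro}, by way of the Grothendieck--Cousin complex and parabolic Verma modules.

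None of these results is used here. Beyond the formal properties of mixed Hodge modules, we need the standard small resolution of $\Z_p$, the Leray--Hirsch theorem, and one observation: the natural map
\begin{equation}\label{zero}
H^j_{\Z_{q-1}}(\cO_{\X})\lra H^j_{\Z_q}(\cO_{\X})
\end{equation}
is zero, because it factors through local cohomology with support in a cylinder.

\begin{example}
Let $m=3$ and $n=2$. The small resolution of $\Z_1$ shows that $H^j_{\Z_0}(\IC_1)$ is $\IC_0(-3)$ for $j=2$, is $\IC_0(-4)$ for $j=4$, and vanishes otherwise. Hence the local cohomology of $\cO_{\X}^H$ along $\Z_1\setminus\Z_0$ consists of $\IC_1(-2)$, $\IC_0(-5)$, $\IC_0(-6)$, in degrees $2$, $3$, $5$. Since (\ref{zero}) vanishes, the last module cancels against $H^6_{\Z_0}(\cO^H_{\X})$. What remains is
$$
H^2_{\Z_1}(\cO^H_{\X})=\IC_1(-2),\qquad H^3_{\Z_1}(\cO^H_{\X})=\IC_0(-5),
$$
of weights $8$ and $10$.
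\end{example}

Several ingredients have precedents. The vanishing of (\ref{zero}) appears in \cite[Section 7]{LR21}, in a paper that starts from the composition factor formula. We prove the vanishing first and deduce the formula. The cylinder is an algebraic analogue of a familiar topological remark: among positive semidefinite matrices of trace one, those of rank $<q$ can be contracted inside those of rank $\leq q$ by moving toward a fixed matrix of rank one (compare \cite{Vas92}). Bundles of matrices over a Grassmannian are used in \cite{LR20,PR21}, and the two projections of a flag variety in Lemma \ref{simple} follow \cite[Section 5]{PR21}. Lemma \ref{simple} also extends the calculation at the origin in \cite{Per24}.

\subsection*{Strategy and Organization}
Section \ref{Prelim} fixes notation and studies direct images along the small resolution. In Section \ref{SecInd} we find all weights by induction on $q$. Each round of the induction has three steps.

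\noindent\textbf{Step 1.} The local cohomology of $\IC_q$ along $\Z_{q-1}$ determines the direct image from the orbit $\Z_q\setminus\Z_{q-1}$.

\noindent\textbf{Step 2.} Since (\ref{zero}) vanishes, $H^j_{\Z_q}(\cO_{\X}^H)$ embeds in a cohomology module of a twist of that direct image.

\noindent\textbf{Step 3.} The small resolution of $\Z_p$ carries the answer for the structure sheaf of $\C^{m\times p}$ to the answer for $\IC_p$.

The direct sum decompositions are obtained in Sections \ref{SecSquare} and \ref{SecProof}.

\section{Preliminaries}\label{Prelim}

\subsection{Hodge modules and functors}
We work in the bounded derived category of algebraic mixed Hodge modules, with cohomology functors $\cH^j$; see \cite[Section 4]{Sai90} and \cite[Section 8.3.3]{HTT08}. For $Y$ smooth, $\cO_Y^H=\Q^H_Y[\dim Y]$ has weight $\dim Y$. The Tate twist $(k)$ lowers weights by $2k$. For a locally closed immersion $i:Z\to Y$ we put $\RG_Z=i_*i^!$ and $H^j_Z=\cH^j\RG_Z$. This is the Hodge structure on local cohomology used in \cite{Per24}. Besides the triangles and base change isomorphisms \cite[(4.4.1), (4.4.3)]{Sai90}, we use the following standard facts.

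\begin{enumerate}
\item[(H1)] Mixed Hodge modules have finite length, and passing to the underlying $\D$-module is exact and faithful. A simple module whose restriction to an open set is nonzero is determined by that restriction, which is again simple. The endomorphism ring of $\IC^H_Z$ is $\Q$ for irreducible $Z$.
\item[(H2)] Pure modules are semisimple. If $\cH^jK$ is pure of weight $w+j$ for all $j$, then $K\cong\bigoplus_j\cH^jK[-j]$ \cite[(4.5.4)]{Sai90}.
\item[(H3)] If $\pi:Y\to Z$ is a small projective resolution, then $\pi_*\cO^H_Y\cong\IC^H_Z$ (see \cite[Proposition 8.2.30]{HTT08}).
\end{enumerate}

\subsection{Local cohomology along the rank stratification}
The variety $\Z_p$ has dimension $d_p=p(m+n-p)$ and codimension $c_p=(m-p)(n-p)$. We set $\Z_{-1}=\emptyset$. The sets $O_q=\Z_q\setminus \Z_{q-1}$ are the orbits of $\GL=\GL_m(\C)\times\GL_n(\C)$, and we write $\iota_q:O_q\to\X$ for the inclusions. Put
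$$
K_{p,q}=\RG_{\Z_q}(\IC_p),\qquad N_q=\iota_{q*}\cO^H_{O_q},
$$
so that $K_{p,-1}=0$ and $K_{p,p}=\IC_p$. For $0\leq q\leq p$ there is a distinguished triangle
\begin{equation}\label{triangle}
K_{p,q-1}\lra K_{p,q}\lra \iota_{q*}\iota_q^!\IC_p\overset{+1}{\lra}.
\end{equation}
Its third term is $N_q$ when $p=q$. When $p=n$ it is $N_q(-c_q)[-c_q]$, because $O_q$ is smooth of codimension $c_q$.

If $m=n$, then $N_n$ is a single mixed Hodge module, the localization of $\cO_{\X}^H$ at the determinant. As in \cite{Per24}, we define
\begin{equation}\label{defQ}
\cQ^H_n=N_n,\qquad \cQ^H_r=\cQ_n^H/W_{n^2+n-r-1}\cQ_n^H\quad\text{for } -1\leq r<n.
\end{equation}

\subsection{Complexes of a given type}
We turn the weight formula into a definition. A complex $K$ on $\X$ has \defi{type $w$} if, for all $j$, every composition factor of $\cH^jK$ is a Tate twist of some $\IC_r$ and has weight $w+j-r$. For example, $\IC_r$ has type $d_r+r$. A module is regarded as a complex in degree zero. We record multiplicities by the series $[K]=\sum_j[\cH^jK]\,t^j$, with coefficients in the Grothendieck group of holonomic $\D$-modules.

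\begin{lemma}\label{type}
\begin{enumerate}
\item If $K$ has type $w$, then $K(k)[l]$ has type $w-2k+l$.
\item A morphism between complexes of different types is zero on cohomology.
\item Let $K'\to K\to K''\overset{+1}{\to}$ be a triangle with $K'$ and $K''$ of type $w$. Then the sequences $0\to\cH^jK'\to\cH^jK\to\cH^jK''\to0$ are exact. Hence $K$ has type $w$ and $[K]=[K']+[K'']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. In (2), the source and target have no common composition factor in any degree. For (3), apply (2) to $K''\to K'[1]$.
\end{proof}

\subsection{The small resolutions}
Let $G_p$ be the Grassmannian of $p$-planes in $\C^n$. Its Poincar\'e polynomial is the Gaussian binomial coefficient $\binom{n}{p}_{t^2}$. Consider
$$
Y_p=\{(A,R)\in \X\times G_p : \text{the rows of $A$ lie in $R$}\},\qquad \pi_p:Y_p\to\X.
$$
Over each standard affine chart $B\subseteq G_p$, the bundle $Y_p$ is $B\times\C^{m\times p}$, compatibly with rank. For $s<p$, the fibers of $\pi_p$ over $O_s$ have dimension $(p-s)(n-p)$, which is less than half of $d_p-d_s=(p-s)(m+n-p-s)$. Thus $\pi_p$ is a small resolution of $\Z_p$ \cite{Zel81}, and $\pi_{p*}\cO^H_{Y_p}\cong\IC_p$.

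The cohomology of $G_p$ is even and of Tate type, so every class $\gamma\in H^{2k}(G_p,\Q(k))$ lifts to a morphism $\Q^H_{G_p}(-k)[-2k]\to\Q^H_{G_p}$. For a complex $\widetilde K$ on $Y_p$, cup product with $\gamma$ therefore gives morphisms of mixed Hodge modules
$$
\gamma:\cH^0(\pi_{p*}\widetilde K)(-k)\lra\cH^{2k}(\pi_{p*}\widetilde K),
$$
natural in $\widetilde K$. We say that $\pi_{p*}\widetilde K$ is \defi{generated in degree zero} if each $\cH^j(\pi_{p*}\widetilde K)$ is the sum of the images of the classes $\gamma$ of degree $j$.

Fix $p$. For $r\leq p$, let $\widetilde{\IC}_r$ be the intersection cohomology Hodge module of $\pi_p^{-1}(\Z_r)\subseteq Y_p$, and put $e_r=(p-r)(n-p)$.

\begin{lemma}\label{simple}
There is an isomorphism
$$
\pi_{p*}\widetilde{\IC}_r[-e_r]\cong\bigoplus_i\IC_r(-k_i)[-2k_i],\qquad\text{where}\quad\sum_it^{2k_i}=\binom{n-r}{p-r}_{t^2},
$$
and this complex is generated in degree zero.
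\end{lemma}

\begin{proof}
Let $F$ be the variety of triples $(A,R',R)$ with $(A,R')\in Y_r$, $R\in G_p$ and $R'\subseteq R$. It has projections $\alpha:F\to Y_p$ and $\beta:F\to Y_r$, with $\pi_p\alpha=\pi_r\beta$. Over a chart $B$, the map $\alpha$ is the product of $B$ with the small resolution of the rank $\leq r$ locus in $\C^{m\times p}$. Hence $\alpha_*\cO_F^H\cong\widetilde{\IC}_r$.

The fibers of $\beta$ are the Grassmannians of $(p-r)$-planes in $\C^n/R'$, of dimension $e_r$. Their cohomology is generated by the Chern classes of $\C^n/R$, which come from $G_p$. Choose classes $\gamma_i$ on $G_p$, of degrees $2k_i$, that restrict to a basis on each fiber. By the Leray--Hirsch theorem, the morphism
$$
(\gamma_i):\bigoplus_i\cO^H_{Y_r}(-k_i)[-2k_i]\lra\beta_*\cO^H_F[-e_r]
$$
is an isomorphism. Applying $\pi_{r*}$ gives the decomposition. The $i$-th summand is obtained from the summand in degree zero by cup product with $\gamma_i$, which gives the last assertion.
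\end{proof}

In the next statement, primes refer to the space $\C^{m\times p}$.

\begin{lemma}\label{push}
Let $K'$ be a complex of type $w$ on $\C^{m\times p}$, with $[K']=\sum_ra_r(t)[D_r']$. Let $\widetilde K$ be a complex on $Y_p$ that is isomorphic to $\cO^H_B\boxtimes K'$ over every chart $B$.
\begin{enumerate}
\item The complex $\pi_{p*}\widetilde K$ has type $w+p(n-p)$, and
$$[\pi_{p*}\widetilde K]=\sum_r a_r(t)\,t^{-e_r}\binom{n-r}{p-r}_{t^2}[D_r].$$
\item If $a_r(t)=t^{e_r}$ for all $r$, then $\pi_{p*}\widetilde K$ is generated in degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\cO_B^H\boxtimes(-)$ is exact and takes $\IC_r'$ to the restriction of $\widetilde{\IC}_r$. By (H1), the composition factors of $\cH^j\widetilde K$ are therefore the modules $\widetilde{\IC}_r(k)$, one for each composition factor $\IC_r'(k)$ of $\cH^jK'$. So $\widetilde K$ is an iterated extension of the complexes $\widetilde{\IC}_r(k)[-j]$, and in each of them $d_r'+r-2k-j=w$.

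By Lemma \ref{simple}, the direct image of such a complex has type $d_r+r+e_r-2k-j$. This equals $w+p(n-p)$, because $d_r+e_r=d_r'+p(n-p)$. Now (1) follows from Lemma \ref{type}(3).

In (2) we always have $j=e_r$, so the direct image of each piece is generated in degree zero. This property passes to extensions, by the short exact sequences of Lemma \ref{type}(3) and the naturality of cup product.
\end{proof}

\section{The weight filtration}\label{SecWeight}

We now prove the main result of \cite{Per24}.

\begin{theorem}[{\cite[Theorem 3.1]{Per24}}]\label{main}
Let $0\leq q<p\leq n\leq m$ and $j\geq0$, and put $M=H^j_{\Z_q}(\IC_p)$. Every composition factor of $M$ is isomorphic to
\begin{equation}\label{factor}
\IC_r\big((d_r-d_p+r-q-j)/2\big)
\end{equation}
for some $0\leq r\leq q$. Moreover:
\begin{enumerate}
\item if $m=n$, then $M$ is a direct sum of copies of the modules $\cQ^H_r((c_p+n-q-j)/2)$ with $0\leq r\leq q$;
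\item if $m>n$, then $M$ is a direct sum of copies of the modules \textnormal{(\ref{factor})}.
\end{enumerate}
\end{theorem}

The module (\ref{factor}) has weight $d_p+q+j-r$. So the first assertion says exactly that $K_{p,q}$ has type $d_p+q$, and its case $p=n$ is Theorem \ref{intro}.

\subsection{A cylinder between consecutive determinantal varieties}

\begin{lemma}\label{cylinder}
For $0\leq q<n$ and all $j$, the natural map $H^j_{\Z_{q-1}}(\cO_{\X})\to H^j_{\Z_q}(\cO_{\X})$ is zero.
\end{lemma}

\begin{proof}
We may assume $q\geq1$. Let $C$ be the set of matrices whose first $n-1$ columns have rank at most $q-1$. Then $\Z_{q-1}\subseteq C\subseteq\Z_q$, so the image $I$ of our map is a $\D$-module subquotient of $H^j_C(\cO_{\X})$.

Let $y=(y_1,\dots,y_m)$ be the variables in the last column. The equations of $C$ do not involve $y$, so $H^j_C(\cO_{\X})=P\otimes\C[y]$ for a $\D$-module $P$ on $\C^{m\times(n-1)}$. A $\D$-submodule of $P\otimes\C[y]$ is stable under all $y_i$ and $\partial/\partial y_i$, so it has the form $P'\otimes\C[y]$. Consequently the support of $I$ is stable under arbitrary changes of the last column.

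On the other hand, our map is $\GL$-equivariant. If $I\neq0$, its support is therefore $\Z_r$ for some $r<q$. But a matrix of rank $r$ whose last column is zero can be given rank $r+1$ by changing that column. This is a contradiction.
\end{proof}

\subsection{The induction on rank}\label{SecInd}
The next proposition contains the first assertion of Theorem \ref{main}. Formula (\ref{formK}) is \cite[Theorem 1.1]{LR20}, and is due to Raicu--Weyman when $p=n$. The reader who wants only the weights may skip the series throughout the proof.

\begin{prop}\label{induction}
Let $0\leq q\leq n\leq m$.
\begin{enumerate}
\item The complex $N_q$ has type $d_q+q$, and
\begin{equation}\label{formN}
[N_q]=\sum_{r=0}^q t^{(q-r)(m-n)}\binom{n-r}{q-r}_{t^2}[D_r].
\end{equation}
\item For $q<p\leq n$, the complex $K_{p,q}$ has type $d_p+q$, and
\begin{equation}\label{formK}
[K_{p,q}]=\sum_{r=0}^q t^{(p-q)^2+(p-r)(m-n)}\binom{n-r}{p-r}_{t^2}\binom{p-r-1}{q-r}_{t^2}[D_r].
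\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $q$, for all sizes of matrices at once. Item (2) holds trivially for $q=-1$. Let $q\geq0$ and assume (2) for $q-1$.

\smallskip
\noindent\textbf{Step 1: the complex $N_q$.} Rotating (\ref{triangle}) for $p=q$ gives a triangle
$$
\IC_q\lra N_q\lra K_{q,q-1}[1]\overset{+1}{\lra}
$$
whose outer terms both have type $d_q+q$. By Lemma \ref{type}(3), so does $N_q$, and $[N_q]=[D_q]+t^{-1}[K_{q,q-1}]$. This is (\ref{formN}).

\smallskip
\noindent\textbf{Step 2: the case $p=n>q$.} By Lemma \ref{cylinder}, the triangle (\ref{triangle}) yields exact sequences
$$
0\lra\cH^jK_{n,q}\lra\cH^j\big(N_q(-c_q)[-c_q]\big)\lra\cH^{j+1}K_{n,q-1}\lra0.
$$
The complex in the middle has type $d_q+q+c_q=mn+q$, and hence so does $K_{n,q}$. Also $[K_{n,q}]=t^{c_q}[N_q]-t^{-1}[K_{n,q-1}]$. The coefficient of $[D_r]$ in this difference is $t^{(n-q)^2+(n-r)(m-n)}$ times
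$$
\binom{n-r}{q-r}_{t^2}-t^{2(n-q)}\binom{n-r-1}{q-r-1}_{t^2}=\binom{n-r-1}{q-r}_{t^2},
$$
by Pascal's rule (the subtracted term is zero when $r=q$). This is (\ref{formK}) for $p=n$.

\smallskip
\noindent\textbf{Step 3: any $p>q$.} Let $\widetilde K=\RG_{\pi_p^{-1}(\Z_q)}(\cO^H_{Y_p})$. Base change gives $K_{p,q}\cong\pi_{p*}\widetilde K$. Over a chart $B$ we have $\widetilde K\cong\cO_B^H\boxtimes K'$, where $K'$ is the complex treated in Step 2 for the space $\C^{m\times p}$. Thus $K'$ has type $mp+q$, with
$$
a_r(t)=t^{(p-q)^2+(p-r)(m-p)}\binom{p-r-1}{q-r}_{t^2}\qquad(r\leq q).
$$
By Lemma \ref{push}(1), $K_{p,q}$ has type $mp+q+p(n-p)=d_p+q$ and satisfies (\ref{formK}).
\end{proof}

From the lowest power of $t$ in (\ref{formK}) we see that, for $q<p$,
\begin{equation}\label{vanish}
H^j_{\Z_q}(\IC_p)=0\qquad\text{if } j<(p-q)^2+(p-q)(m-n).
\end{equation}

\subsection{Square matrices}\label{SecSquare}
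In this subsection $m=n$. By Proposition \ref{induction}(1), the module $\cQ^H_n$ has type $n^2+n$ and contains one twist of each $\IC_r$ as a composition factor. By (\ref{defQ}), the factors of $\cQ^H_s$ are those with $r\leq s$. In particular $\cQ^H_{-1}=0$, and the kernel of $\cQ^H_s\to\cQ^H_{s-1}$ is a twist of $\IC_s$.

\begin{lemma}\label{square}
Let $0\leq s\leq n$.
\begin{enumerate}
\item We have $H^0_{\Z_{s-1}}(\cQ^H_s)=0$, and $\cQ^H_s$ is a Tate twist of $\cH^0N_s$.
\item Each $\cH^jN_s$ is a quotient of a finite direct sum of Tate twists of $\cQ^H_s$.
\item Any quotient of a finite direct sum of copies of $\cQ^H_s$ is a direct sum of copies of $\cQ^H_0,\dots,\cQ^H_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are clear for $s=0$, so let $s\geq1$.

(1) Write $\cQ^H_s=\cQ_n^H/E$. The composition factors of $E$ are twists of modules $\IC_p$ with $p\geq s+1$, so $H^i_{\Z_{s-1}}(E)=0$ for $i<4$ by (\ref{vanish}). Also $\RG_{\Z_{s-1}}(\cQ_n^H)=0$, since $\Z_{s-1}$ does not meet $O_n$. Hence $H^i_{\Z_{s-1}}(\cQ_s^H)\cong H^{i+1}_{\Z_{s-1}}(E)=0$ for $i=0,1$. As $\cQ_s^H$ is supported on $\Z_s$, it follows that $\cQ^H_s\cong\cH^0(\iota_{s*}\iota_s^!\cQ^H_s)$. Finally, $\iota_s^!\cQ_s^H$ is a twist of $\cO^H_{O_s}$.

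(2) The map $\pi_s$ is an isomorphism over $O_s$. So $N_s=\pi_{s*}\widetilde N$, where $\widetilde N$ is the direct image in $Y_s$ of the trivial Hodge module on $\pi_s^{-1}(O_s)$. Over a chart $B$ we have $\widetilde N\cong\cO^H_B\boxtimes N_s'$, where $N'_s$ is the corresponding complex on $\C^{n\times s}$. Formula (\ref{formN}) for that space reads $[N_s']=\sum_rt^{(s-r)(n-s)}[D_r']$. By Lemma \ref{push}(2), $N_s$ is generated in degree zero. Now apply (1).

(3) Let $V$ be a finite-dimensional $\Q$-vector space and $P\subseteq V\otimes\cQ^H_s$ a submodule. Let $L$ be the kernel of $\cQ^H_s\to\cQ^H_{s-1}$. Since $L$ is simple with endomorphism ring $\Q$, we have $P\cap(V\otimes L)=V'\otimes L$ for a subspace $V'\subseteq V$. The image of $P$ in $(V/V')\otimes\cQ^H_s$ is a quotient of $P/(V'\otimes L)\subseteq V\otimes\cQ^H_{s-1}$. It is therefore supported on $\Z_{s-1}$, and so vanishes by (1). Thus $V'\otimes L\subseteq P\subseteq V'\otimes\cQ^H_s$, and
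$$
(V\otimes\cQ_s^H)/P\cong\big((V/V')\otimes\cQ^H_s\big)\oplus\big((V'\otimes\cQ^H_s)/P\big).
$$
The last summand is a quotient of $V'\otimes\cQ^H_{s-1}$, and we conclude by induction on $s$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{SecProof}
By Proposition \ref{induction}, the module $M$ has type $w=d_p+q+j$. It is supported on $\Z_q$, so its composition factors have the form (\ref{factor}). It remains to decompose $M$.

\smallskip
\noindent\textbf{The case $m>n$.} We show by induction on length that any nonzero module $M$ of type $w$ is semisimple. Let $r$ be minimal such that a twist of $\IC_r$ occurs in $M$, and put $M'=W_{w-r-1}M$. Then $M/M'$ is pure and supported on $\Z_r$, while the factors of $M'$ are twists of modules $\IC_s$ with $s>r$. By (\ref{vanish}) we have $H^0_{\Z_r}(M')=H^1_{\Z_r}(M')=0$. Hence the submodule $H^0_{\Z_r}(M)$ maps isomorphically onto $M/M'$, and $M\cong M'\oplus M/M'$. The first summand is semisimple by induction, and the second by (H2).

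\smallskip
\noindent\textbf{The case $m=n$.} Put $s=q+1\leq p$. The complexes $K_{p,q}$ and $K_{p,s}$ have the different types $d_p+q$ and $d_p+s$ (this includes the case $s=p$). By Lemma \ref{type}(2) and (\ref{triangle}), $M$ is a quotient of $\cH^{j-1}(\iota_{s*}\iota_s^!\IC_p)$.

The complex $\iota_s^!\IC_p$ is the restriction of $K_{p,s}$ to the open orbit $O_s$ of $\Z_s$. Its $i$-th cohomology thus has weight $d_p+i$, and its composition factors are twists of $\cO^H_{O_s}$. By (H2), $\iota_s^!\IC_p$ is a direct sum of shifted twists of $\cO^H_{O_s}$, so $\iota_{s*}\iota_s^!\IC_p$ is a direct sum of shifted twists of $N_s$. Lemma \ref{square}(2) now gives a surjection
$$
\bigoplus_a\cQ^H_s(k_a)\lra M.
$$
The summand $\cQ^H_s(k_a)$ has type $n^2+n-2k_a$. By Lemma \ref{type}(2) it maps to zero unless this number equals $w$, that is, unless $k_a=(c_p+n-q-j)/2$. We discard the other summands and apply Lemma \ref{square}(3). This shows that $M$ is a direct sum of copies of the modules $\cQ^H_r((c_p+n-q-j)/2)$. Only those with $r\leq q$ can occur, since $M$ is supported on $\Z_q$. \qed

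\end{document}
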